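# A short proof of norm inflation at the $\nu^{1/3}$ threshold for the Vlasov–Poisson–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Zi proved that $H^s$ perturbations of the Maxwellian of size $\nu^{1/3}[\log(1/\nu)]^p$ can undergo norm inflation under the Vlasov–Poisson–Landau flow before the time $\nu^{-1/3}$. We give a short, self-contained proof of their theorem. It rests on one Sobolev energy estimate and on $L^1$ estimates for a finite Volterra system. It uses no Gevrey spaces, no resolvent bounds and no earlier stability theorem. The same proof lowers the required power of the logarithm from $p>s+7/2$ to $p>8/3$.

## 1. Introduction

On $\mathbb T^3\times\mathbb R^3$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, consider
$$
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=\nu Q(F,F),\qquad E=-\nabla_x(-\Delta_x)^{-1}\Big(\int F\,dv-1\Big),\tag{1.1}
$$
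where
$$
Q(F,G)=\nabla_v\cdot\big((\Phi*F)\nabla_vG-(\Phi*\nabla_vF)\,G\big),\qquad \Phi(z)=\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).
$$
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $L=\log(1/\nu)$. Our solutions depend on position only through $x_1$, which we call $x$. Put
$$
f=\frac{F-\mu}{\sqrt\mu},\qquad g(t,z,v)=f(t,z+tv_1,v),\qquad \rho_k[F]=\frac1{2\pi}\iint e^{-ikx}F\,dx\,dv .
$$
The norm of $H^s_{q,\ell}$ is $\big(\sum_{|\alpha|\le s}\|e^{q|v|^2}\langle v\rangle^\ell\partial^\alpha_{x,v}f\|_{L^2}^2\big)^{1/2}$, and $\mathscr H^s_\ell=H^s_{0,\ell}$. We write $X\sim Y$ when $X/Y$ is bounded above and below independently of $\nu$.

### Known results

Chaturvedi, Luk and Nguyen [3] proved stability and Landau damping for Sobolev perturbations of size at most $c\nu^{1/3}$. Bedrossian, Zhao and Zi [2] proved stability for Gevrey perturbations of size independent of $\nu$. Zhao and Zi showed that the exponent $1/3$ is sharp.

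**Theorem A** ([12, Theorem 1.1]). *There is $s_{\log}$ such that the following holds for every integer $s\ge s_{\log}$, all $p>s+7/2$, $\ell\ge4$, $0<q<1/4$, and all small $\nu$. There is a nonnegative classical solution of (1.1) on $[0,t_\nu]$, with the mass, momentum and total energy of $\mu$, such that $g,\sqrt\mu\,g\in C([0,t_\nu];\mathscr H^s_\ell)$ and*
$$
\|f(0)\|_{H^s_{q,\ell}}\sim\nu^{1/3}L^p,\qquad t_\nu\sim\nu^{-1/3}L^{s+2-p}.
$$
*Both $g(t_\nu)$ and $\sqrt\mu\,g(t_\nu)$ have $\mathscr H^{s-4}_\ell$ norm at least $c\nu^{-1/3}$. For some $k_\nu\sim L$,*
$$
\langle k_\nu,k_\nu t_\nu\rangle^{s-3}|\rho_{k_\nu}[F-\mu](t_\nu)|\ge c\nu^{-2/3}.
$$

To our knowledge the proof in [12] is the only one. It takes an exact background from the Gevrey theorem of [2] and proves Gevrey estimates for the Landau flow. It then uses two systems of mode-weighted density spaces, a hierarchy of corrections for the background field, and an external local existence theory.

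Luo has related results for other equations. For linear Fokker–Planck collisions, whose semigroup is explicit, [9] obtains inflation from data of size $\nu^{1/3}L^{7/3}$. The paper [10] treats the collisionless equation.

### The result

**Theorem 1.** *For every integer $A\ge1$ there is an integer $s_A\ge A$ with the following property. Let $s\ge s_A$ be an integer, and let $r>2/3$, $p>r+2$, $\ell\ge2$ and $0<q<1/4$. For all small $\nu$ there are a time $t_\nu$, an integer $k_\nu$, and a nonnegative classical solution $F(t,x_1,v)$ of (1.1) on $[0,t_\nu]$ with the mass, momentum and total energy of $\mu$, such that:*

1. *$\|f(0)\|_{H^s_{q,\ell}}\sim\nu^{1/3}L^p$, $\ t_\nu\sim\nu^{-1/3}L^{-r}$, and $k_\nu\sim L$;*
2. *$g$ and $\sqrt\mu\,g$ belong to $C([0,t_\nu];\mathscr H^s_\ell)$;*
3. *each of the following is at least $\nu^{-A}$:*
$$
\|g(t_\nu)\|_{\mathscr H^{s-A}_\ell},\qquad \|\sqrt\mu\,g(t_\nu)\|_{\mathscr H^{s-A}_\ell},\qquad \langle k_\nu,k_\nu t_\nu\rangle^{s-A}|\rho_{k_\nu}[F-\mu](t_\nu)| .
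$$

Theorem A follows by taking $A=4$ and $r=p-s-2$. Theorem 1 also allows every $p>8/3$, independently of $s$. We do not claim that $8/3$ is optimal.

### What is new

The main contribution is the proof. Five observations shorten it.

* **One weight in time controls all echoes.** The linearised Volterra operator is a contraction in $L^1$ with weight $e^{-\gamma\sqrt{at}}$, where $a$ is the background amplitude and $\gamma$ is absolute. The resulting estimate (Proposition 5) constructs the background, localises the growing solution and closes the nonlinear problem.
* **Only the time integral of each echo is needed.** These integrals satisfy a scalar recursion, so the shape of an echo is never computed.
* **Only low modes enter the Volterra equation.** High modes of the field are harmless in the energy estimate. For low modes, transport by the background field can stay inside the propagator and needs no corrections.
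* **Polynomial accuracy suffices.** All amplification is bounded by a fixed power of $1/\nu$. So Sobolev norms replace Gevrey norms, and a finite Taylor polynomial replaces the exact background.
* **A shorter period removes the resolvent.** On $\frac\pi2$-periodic functions the Maxwellian part of the Volterra kernel is already small.

The echo mechanism is that of Bedrossian [1], Deng–Masmoudi [5] and Zillinger [13], and the Volterra formulation is that of Mouhot–Villani [11]. From [12] we take the form of the data, the initially mixed background, the choice of the first mode of the chain, and the use of large $s$ to make the growing wave linear. The growth scale $e^{C\sqrt{aT}}$ appears in [12] and is implicit in [14]. The sign of the echo kernel is also exploited in [9, 12]. Shifted vector fields come from [3], a decreasing Gaussian weight is used in [8], and high-order approximate solutions follow Grenier [6].

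We use no lemma of [12]. Apart from textbook facts (Sobolev embedding, linear uniformly parabolic equations, the conservation laws), the only result we quote is the description of $\Phi*\mu$ in §2.3.

## 2. Setting

### 2.1 Parameters

All functions are $\frac\pi2$-periodic in $x$, so only modes $k\in4\mathbb Z$ occur. Put
$$
D_t=\partial_t+v_1\partial_x,\qquad E_k[F]=\frac{\rho_k[F]}{ik},\qquad E[F]=\sum_{k\ne0}E_k[F]e^{ikx},
$$
$$
B(F,G)=-E[F]\,\partial_{v_1}G+\nu Q(F,G).
$$
Then (1.1) reads $D_tF=B(F,F)$, and $B(\mu,\mu)=0$. Define
$$
T=\nu^{-1/3}L^{-r},\qquad \varepsilon=\nu T^3=L^{-3r},\qquad t_0=L^{(p-r-2)/s},\qquad k_*=TL^2/\varepsilon,
$$
$$
n=\lceil(2A+1)\log_2(1/\nu)\rceil,\qquad m_0=8n,\qquad m_1=4n,\qquad \eta=2nT,
$$
$$
a=\frac{m_0^3}{4\sqrt{2\pi}\,\eta},\qquad \delta=a\eta^{-s}.
$$
Thus $t_0$ is a positive power of $L$, and
$$
aT\sim L^2,\qquad aT\le36n^2,\qquad \varepsilon L^2\to0,\qquad T,\ \eta,\ k_*,\ a^{-1}=\nu^{-1/3+o(1)}.\tag{2.1}
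$$

We work on $I=[t_0,T]$, with initial time $t_0$, and translate time at the end. The datum will contain a wave of amplitude $a$ in mode $4$, and a wave of amplitude $\delta$ in mode $m_0$ with velocity frequency about $\eta$. They produce echoes in the modes $k=m_0-4,\dots,m_1$ near the times $\eta/k$.

Implicit constants, and the required smallness of $\nu$, may depend on $A,s,r,p,q,\ell$ and on the orders $N,M$ in an estimate. Only finitely many orders are used. *Absolute* constants depend on none of these.

### 2.2 Norms

Let $\sigma=\Phi*\mu$ and $w=e^{\beta(t)|v|^2}$, where $\beta(t)=\frac25-\frac t{10T}\in[\frac3{10},\frac25]$. For functions of $v$ put
$$
(G,H)_w=\int w^2G\overline H\,dv,\qquad |G|_w^2=(G,G)_w,\qquad |G|_\sigma^2=|G|_w^2+|\sigma^{1/2}\nabla_vG|_w^2 .
$$

A *frame* is a triple $(m,c,h)\in\mathbb Z\times\mathbb R\times(0,1]$. It determines the operators
$$
X=(X_0,X_1,X_2,X_3)=\big(\partial_x-im,\ \ h(\partial_{v_1}+t\partial_x-ic),\ \ \partial_{v_2},\ \ \partial_{v_3}\big),
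$$
which commute with each other, with $\nabla_v$ and with $D_t$. At a given time $t$, set
$$
\|H\|_N^2=\sum_{|\alpha|\le N}\int|X^\alpha H|_w^2\,dx,\qquad \|H\|_{N,\sigma}^2=\sum_{|\alpha|\le N}\int|X^\alpha H|_\sigma^2\,dx .
$$
The associated *centred* frame is $(0,0,h)$. Its operators are written $Y$, and its norms carry a superscript $\circ$. The *plain* frame is $(0,0,1)$, and its norms dominate those of every centred frame.

Let $\mathcal S$ be the class of measurable $H$ with $\sup_t\|H\|_N<\infty$ for all $N$. It does not depend on the frame.

Since $\partial_{v_1}=h^{-1}X_1-tX_0+i(c-mt)$,
$$
\|\nabla_vH\|_N\lesssim\lambda\|H\|_{N+1},\qquad \lambda(t):=h^{-1}+t+|c-mt|.\tag{2.2}
$$
The operators $X_0$ and $X_1$ multiply $\rho_k$ by $i(k-m)$ and $ih(kt-c)$. Hence
$$
\sum_kd_k^{2N}|\rho_k[H]|^2\lesssim\|H\|_N^2,\qquad d_k(t):=\langle k-m,\ h(kt-c)\rangle.\tag{2.3}
$$
For a function $E(x)$ we accordingly put $\|E\|_N^2=\sum_kd_k^{2N}|E_k|^2$.

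The embedding $H^1(\mathbb T)\subset L^\infty$, applied to $e^{-imx}H$, gives
$$
\sup_x|H|_w\lesssim\|H\|_1,\qquad \sup_x|H|_\sigma\lesssim\|H\|_{1,\sigma},\qquad \sup_x|E|\lesssim\|E\|_1.\tag{2.4}
$$
Finally, $Q$ commutes with translations, so
$$
X^\alpha Q(F,G)=\sum_{\alpha'\le\alpha}\binom\alpha{\alpha'}Q(Y^{\alpha'}F,X^{\alpha-\alpha'}G).\tag{2.5}
$$
The same formula holds with $X$ and $Y$ exchanged on the right, and for the product $E(x)G$.

### 2.3 The Landau operator

The matrix $\sigma(v)$ has the eigenvector $v$, with eigenvalue comparable to $\langle v\rangle^{-3}$. On $v^\perp$ it is a scalar comparable to $\langle v\rangle^{-1}$. See [4] or [7, Lemma 3]. In particular, $\sigma$ and $\sigma^{1/2}v$ are bounded. Since $\partial_i\partial_j\Phi_{ij}$ is $-8\pi$ times the Dirac mass,
$$
Q(F,G)=(\Phi*F):\nabla_v^2G+8\pi FG.\tag{2.6}
$$

**Lemma 2.** *For functions of $v$ and vectors $\xi,\zeta\in\mathbb C^3$, with absolute constants,*
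$$|\xi\cdot(\Phi*F)\zeta|\lesssim\|e^{|v|^2/4}F\|_{L^2}\,|\sigma^{1/2}\xi|\,|\sigma^{1/2}\zeta|,\tag{2.7}$$
$$|(Q(F,G),H)_w|\lesssim\big(|F|_w|G|_\sigma+|F|_\sigma|G|_w\big)|H|_\sigma,\tag{2.8}$$
$$\operatorname{Re}(Q(\mu,H),H)_w\le-\tfrac12|H|_\sigma^2+C|H|_w^2,\tag{2.9}$$
$$|Q(F,G)|_w\lesssim|F|_w\big(|G|_w+|\nabla_vG|_w+|\nabla_v^2G|_w\big).\tag{2.10}$$

*Proof.* By Cauchy–Schwarz,
$$
\int\frac{\langle v_*\rangle^2|F(v_*)|}{|v-v_*|}\,dv_*\lesssim\langle v\rangle^{-1}\|e^{|v|^2/4}F\|_{L^2}.
$$
Also $0\le\Phi(z)\le|z|^{-1}\mathrm{Id}$ and $v\cdot\Phi(v-v_*)v=v_*\cdot\Phi(v-v_*)v_*$. So, up to the factor $\|e^{|v|^2/4}F\|_{L^2}$, the nonnegative form $\Phi*|F|$ is $O(\langle v\rangle^{-1})$ in every direction and $O(\langle v\rangle^{-3})$ in the direction of $v$. Up to the same factor it is therefore bounded by $C\sigma$. Cauchy–Schwarz for the forms $\Phi(v-v_*)$ now gives (2.7).

Integration by parts gives
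$$
(Q(F,G),H)_w=-\int w^2\big((\Phi*F)\nabla_vG-(\Phi*\nabla_vF)G\big)\cdot\big(\nabla_v\overline H+4\beta v\overline H\big)\,dv .
$$
Apply (2.7) to $F$ and to each $\partial_{v_j}F$, and use $\|e^{|v|^2/4}\nabla_vF\|_{L^2}\lesssim|F|_\sigma$. This proves (2.8).

For $F=\mu$ we have $\Phi*\nabla_v\mu=-\sigma v$, so the first bracket is $\sigma(\nabla_vH+vH)$. Young's inequality gives (2.9). Finally, (2.10) follows from (2.6), (2.7) and $H^2(\mathbb R^3)\subset L^\infty$. ∎

Let $N\ge1$ and $|\alpha|\le N$. In each term of (2.5) one factor has fewer than $N$ derivatives, and (2.4) applies to it. Hence
$$
\|EG\|_N\lesssim\|E\|_N^\circ\|G\|_N,\qquad \|Q(F,G)\|_N\lesssim\|F\|_N^\circ\big(\|G\|_N+\|\nabla_vG\|_N+\|\nabla^2_vG\|_N\big).\tag{2.11}
$$
In both estimates the superscript $\circ$ may be moved to the other factor. With (2.2) we get
$$
\|B(F,G)\|_N\lesssim\big(\lambda\|E[F]\|_N^\circ+\nu\lambda^2\|F\|_N^\circ\big)\|G\|_{N+2}.\tag{2.12}
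$$

## 3. The energy estimate

On a time interval $[\tau,T]\subset I$, put
$$
\|H\|_{N,*}=\sup_t\|H\|_N+\Big(\nu\int\|H\|_{N,\sigma}^2\,dt\Big)^{1/2}.
$$

**Lemma 3.** *There is an absolute $c_0>0$ with the following property. Let $F\in\mathcal S$ be real, with $\sup_{t,x}|F-\mu|_w\le c_0$. Let $\mathcal K(t)$ be a measurable family of linear operators, bounded uniformly in $t$ in each norm $\|\cdot\|_N$, $N\ge2$. For $S\in\mathcal S$ and a datum $H(\tau)$ with all norms finite, the equation*
$$
D_tH=B(F,H)+\mathcal KH+S
$$
*has a unique solution in $\mathcal S$ on $[\tau,T]$.*

*Fix a frame and $N\ge2$, and write $E=E[F]$. Suppose that on $[\tau,T]$*
$$
\|F\|_N^\circ\le C_0,\qquad \|\mathcal KG\|_N\le\frac{C_0}T\|G\|_N\ \text{ for all }G,\qquad \int_\tau^T\varphi\,dt\le C_0,
$$
*where $\varphi=\nu(\|F\|^\circ_{N,\sigma})^2+\lambda\|E\|_N^\circ+T(\|E\|_N^\circ)^2$. Then*
$$
\|H\|_{N,*}\le C(N,C_0)\Big(\|H(\tau)\|_N+\int_\tau^T\|S\|_N\,dt\Big).
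$$

*Proof.* **The estimate.** Let $H_\alpha=X^\alpha H$ with $|\alpha|\le N$. Apply $X^\alpha$ to the equation, use (2.5), and pair with $H_\alpha$.

The time derivative of $w$ contributes $-\frac1{10T}\|vH_\alpha\|_0^2$ to $\frac12\frac d{dt}\|H_\alpha\|_0^2$. The term $-E\partial_{v_1}H_\alpha$ contributes
$$
2\beta\iint Ev_1w^2|H_\alpha|^2\le\frac1{20T}\|vH_\alpha\|_0^2+CT\sup_x|E|^2\,\|H_\alpha\|_0^2 .
$$
By (2.9), and by (2.8) applied to $F-\mu$, for small $c_0$ we have
$$
\nu\operatorname{Re}\int(Q(F,H_\alpha),H_\alpha)_w\,dx\le-\frac\nu4\|H_\alpha\|_{0,\sigma}^2+C(\nu+\varphi)\|H\|_N^2 .
$$

Now consider a term of (2.5) with $\alpha'\ne0$. If $|\alpha'|<N$, apply (2.4) to the coefficient. If $|\alpha'|=N$, apply it to the undifferentiated factor $H$, and recall that $N\ge2$. By (2.2) and (2.8),
$$
\|Y^{\alpha'}E\ \partial_{v_1}H_{\alpha-\alpha'}\|_0\lesssim\lambda\|E\|_N^\circ\|H\|_N,
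$$
$$
\int|(Q(Y^{\alpha'}F,H_{\alpha-\alpha'}),H_\alpha)_w|\,dx\lesssim\big(C_0\|H\|_{|\alpha|-1,\sigma}+\|F\|^\circ_{N,\sigma}\|H\|_N\big)\|H_\alpha\|_{0,\sigma}.
$$
Altogether, with $C=C(N,C_0)$ and $\|H\|_{-1,\sigma}=0$,
$$
\frac12\frac d{dt}\|H_\alpha\|_0^2+\frac\nu8\|H_\alpha\|^2_{0,\sigma}\le C\nu\|H\|^2_{|\alpha|-1,\sigma}+C\Big(\nu+\frac1T+\varphi\Big)\|H\|_N^2+\|S\|_N\|H\|_N .
$$
Multiply by $\vartheta^{|\alpha|}$ and sum over $\alpha$. For small $\vartheta=\vartheta(N,C_0)$, the first term on the right is absorbed by the dissipation at lower orders. Since $\nu T\le1$, Gronwall's inequality gives the estimate.

**Existence and uniqueness.** First let $\mathcal K=0$, and use the plain frame. By (2.7), $\Phi*F\ge\sigma/2$ when $c_0$ is small. Add $\omega\sum_jY_j^2H$ to the right side, where $0<\omega\ll1/T$. In the variables $(x-tv_1,v)$, the equation is now uniformly parabolic by (2.6), and its coefficients are bounded with all their derivatives in these variables. It therefore has a solution in every unweighted Sobolev space.

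Repeat the computation above, measuring $H$ and $S$ with the bounded weight $e^{\beta\psi}$, where $\psi=|v|^2/(1+\omega|v|^2)$. Keep the weight $w$ on $F$. Since $\nabla\psi$ is parallel to $v$ and $|\nabla\psi|^2\le4\psi\le4|v|^2$, all the bounds persist, with $\psi$ in place of $|v|^2$.

The added term contributes at most $C\omega\iint\psi e^{2\beta\psi}|H_\alpha|^2$. It is absorbed by the unused half of the contribution of $\partial_t\beta$. The bounds at each order are thus uniform in $\omega$, and a weak limit as $\omega\to0$ is a solution in $\mathcal S$.

A general $\mathcal K$ is added by Picard iteration. The same truncated weight justifies the energy computation for every solution in $\mathcal S$, and uniqueness follows. ∎

## 4. The linearised equation

A *background* is a real $F^b\in\mathcal S$ such that, in the plain frame and for every $N$,
$$
\sup_I\|F^b-F^0\|_N\lesssim a\varepsilon,\qquad F^0:=\mu\big(1-2a\cos4(x-tv_1)\big).\tag{4.1}
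$$
In this section we also allow $F^b=\mu$, in which case $a$ is to be read as $0$. We study
$$
D_tH=B(F^b,H)+B(H,F^b)+S.\tag{4.2}
$$
By Lemma 3 and (2.11), this equation is uniquely solvable in $\mathcal S$.

We have $\|F^b-\mu\|_N\lesssim a$. So (2.2) and (2.3) give, for all $N$ and $M$,
$$
\|\nabla_vF^b\|_N\lesssim1+aT,\qquad \|\nabla_v^2F^b\|_N\lesssim T^2,\qquad \|E[F^b]\|_N\lesssim at^{-M}.\tag{4.3}
$$
These bounds hold in the plain frame, hence in every centred frame.

Call a frame *admissible* on $[\tau,T]$ if $\lambda(t)\le3k_*t$ there. Since $ak_*\sim L^4/\varepsilon$ and $t_0$ is a positive power of $L$, a large $M$ gives
$$
\int_\tau^T\lambda\|E[F^b]\|^\circ_N\,dt\lesssim ak_*t_0^{2-M}\lesssim\varepsilon\tag{4.4}
$$
in every admissible frame. This is the purpose of starting at time $t_0$.

### 4.1 The propagator and the kernel

Split $E=E_\le+E_>$ into the modes $|k|\le k_*$ and $|k|>k_*$. Put
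$$
\mathcal K^bH=\nu Q(H,F^b)-E_>[H]\,\partial_{v_1}F^b .
$$
By (2.3), $\|E_>[H]\|_N\lesssim k_*^{-1}\|H\|_N$. So (2.11) and (4.3) give, in every frame,
$$
\|\mathcal K^bH\|_N\lesssim\Big(\nu T^2+\frac{1+aT}{k_*}\Big)\|H\|_N\lesssim\frac\varepsilon T\|H\|_N.\tag{4.5}
$$

Let $U(t,\tau)$ be the solution operator of $D_tH=B(F^b,H)+\mathcal K^bH$, and let $U^0(t,\tau)$ be that of $D_tH=0$. In an admissible frame, (4.3)–(4.5) verify the hypotheses of Lemma 3 with $C_0\lesssim1$. Hence, for $N\ge2$,
$$
\|U(t,\tau)G\|_N\lesssim\|G\|_N,\qquad \|(U-U^0)(t,\tau)G\|_N\lesssim\varepsilon\Big(1+\sup_{[\tau,t]}\frac{\lambda^2}{T^2}\Big)\|G\|_{N+2}.\tag{4.6}
$$
For the second bound, note that $(U-U^0)G$ has zero datum and source $B(F^b,U^0G)+\mathcal K^bU^0G$. The operator $U^0$ does not increase the norms, so (2.12), (4.4) and (4.5) bound the time integral of this source.

Let $\Lambda=\{k\in4\mathbb Z:0<|k|\le k_*\}$. For a solution of (4.2), Duhamel's formula reads
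$$
H(t)=H^\flat(t)-\int_{t_0}^tU(t,\tau)\big(E_\le[H]\,\partial_{v_1}F^b\big)(\tau)\,d\tau,\tag{4.7}
$$
where $H^\flat(t)=U(t,t_0)H(t_0)+\int_{t_0}^tU(t,\tau)S(\tau)\,d\tau$. Thus $u_k=E_k[H]$ and $u^\flat_k=E_k[H^\flat]$ satisfy the finite system
$$
u_k(t)=u_k^\flat(t)+\sum_{j\in\Lambda}\int_{t_0}^tK_{k,j}(t,\tau)u_j(\tau)\,d\tau,\qquad k\in\Lambda,\tag{4.8}
$$
with $K_{k,j}(t,\tau)=-E_k\big[U(t,\tau)\big(e^{ijx}\partial_{v_1}F^b(\tau)\big)\big]$.

From now on, $y=kt-j\tau$. Note that
$$
y=(k-j)t+j(t-\tau).\tag{4.9}
$$

**Lemma 4.** *Let*
$$
K^0_{k,j}(t,\tau)=(t-\tau)\,e^{-y^2/2}\big(a\mathbf 1_{|k-j|=4}-\mathbf 1_{k=j}\big).
$$
*For $k,j\in\Lambda$, $t_0\le\tau\le t\le T$ and every $N$,*
$$
|K_{k,j}-K^0_{k,j}|\lesssim\frac{\varepsilon L^2}{|k|}\langle k-j,\,y\rangle^{-N}.
$$

*Proof.* Replace $(U,F^b)$ by $(U^0,F^0)$ in the definition of $K$. Integration by parts in $v_1$ gives
$$
-(t-\tau)\int e^{-ik(t-\tau)v_1}F^0_{k-j}(\tau,v)\,dv .
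$$
The nonzero Fourier coefficients of $F^0$ are $F^0_0=\mu$ and $F^0_{\pm4}=-a\mu e^{\mp4i\tau v_1}$. So this expression equals $K^0_{k,j}$.

Use the frame $(j,j\tau,1)$. It has $d_k(t)=\langle k-j,y\rangle$ and $\lambda(t)=1+t+|j|(t-\tau)$. It is admissible on $[\tau,T]$ because $|j|\le k_*$. By (4.9), $\sup_{[\tau,t]}\lambda\lesssim T\langle k-j,y\rangle$.

At time $\tau$, the norm of $e^{ijx}G$ in this frame equals the plain norm of $G$. So (4.6), (4.3) and (4.1) give
$$
\big\|U\big(e^{ijx}\partial_{v_1}F^b\big)-U^0\big(e^{ijx}\partial_{v_1}F^0\big)\big\|_{N+2}\lesssim\varepsilon(1+aT)\langle k-j,y\rangle^2+\varepsilon aT .
$$
Now apply (2.3). ∎

### 4.2 The upper bound

**Proposition 5.** *There is an absolute constant $\gamma\ge1$ such that, in every frame admissible on $I$ and for every $N\ge2$, solutions of (4.2) satisfy*
$$
\sup_I\|H\|_N\lesssim h^{-1}(1+aT)\,e^{\gamma\sqrt{aT}}\Big(\|H(t_0)\|_{N+2}+\int_I\|S\|_{N+2}\,dt\Big).
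$$

*Proof.* We measure $u$ by $\sum_{k\in\Lambda}\int_IW_k|u_k|\,dt$, where
$$
W_k(t)=e^{-\gamma\sqrt{at}}\Big(1+\frac{|k-m|+h|kt-c|}N\Big)^N\sim e^{-\gamma\sqrt{at}}d_k(t)^N .
$$
For $t\ge\tau$ put $z=\gamma\sqrt a\,(\sqrt t-\sqrt\tau)\ge0$. Then
$$
\frac{W_k(t)}{W_j(\tau)}\le e^{-z}\Big(1+\frac{|k-j|+|y|}N\Big)^N\le e^{-z+|k-j|+|y|}.
$$
We claim that, for every $j$ and $\tau$,
$$
\sum_{k\in\Lambda}\int_\tau^T|K_{k,j}(t,\tau)|\frac{W_k(t)}{W_j(\tau)}\,dt\le\frac12.\tag{4.10}
$$

*The diagonal part of $K^0$.* Since $|j|\ge4$ and $y\le1+y^2/4$, it contributes at most
$$
j^{-2}\int_0^\infty ye^{y-y^2/2}\,dy\le\frac{2e}{16}<0.35 .
$$

*The part of $K^0$ with $|k-j|=4$.* Here (4.9) gives $4t\le|j|(t-\tau)+|y|$. Also $e^{-z}\le z^{-2}$ and $z\ge\gamma\sqrt a\,(t-\tau)/(2\sqrt t)$. So for $t-\tau\ge1$,
$$
a(t-\tau)e^{-z}\le\frac{4t}{\gamma^2(t-\tau)}\le\frac{|j|+|y|}{\gamma^2}.
$$
For $t-\tau\le1$ the left side is at most $a$. Since $|j|\le2|k|$, the contribution is at most
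$$
\sum_{k=j\pm4,\ k\ne0}\frac1{|k|}\int_{\mathbb R}\Big(a+\frac{|j|+|y|}{\gamma^2}\Big)e^{4+|y|-y^2/2}\,dy\le C(a+\gamma^{-2}),
$$
with $C$ absolute. Fix $\gamma$ so that this is below $0.1$ for small $\nu$.

*The part $K-K^0$.* By Lemma 4 with exponent $N+4$, it contributes $O(\varepsilon L^2)=o(1)$. This proves (4.10).

By (4.8) and (4.10), the weighted norm of $u$ is at most twice that of $u^\flat$. By (2.3), $d_k^N|u_k^\flat|\lesssim|k|^{-1}d_k^{-2}\|H^\flat\|_{N+2}$. Moreover $\int d_k^{-2}\,dt\lesssim(h|k|)^{-1}$. Therefore
$$
\int_I\|E_\le[H]\|_N\,dt\le\sum_{k\in\Lambda}\int_Id_k^N|u_k|\,dt\lesssim h^{-1}e^{\gamma\sqrt{aT}}\sup_I\|H^\flat\|_{N+2}.
$$
Insert this into (4.7), and use (4.6), (2.11) and (4.3). ∎

Put
$$
\kappa=12\gamma(2A+1)+2,\qquad s_A=\lceil9\kappa\rceil+12 .
$$
These numbers depend only on $A$. For small $\nu$ we have $n\le2(2A+1)L$. So (2.1) and $s\ge s_A$ give
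$$
\eta(1+aT)e^{\gamma\sqrt{aT}}\le\nu^{1-\kappa},\qquad \delta=\nu^{(s+1)/3+o(1)}\le\nu^{3\kappa+4}.\tag{4.11}
$$

## 5. The initial datum and the background

Let $\mu_*=\pi^{-3/2}e^{-|v|^2}$, and define
$$
H^0(t)=\mu\,e^{i(m_0(x-tv_1)+\eta v_1)},\qquad F_{\rm in}=F^0(t_0)+\delta\operatorname{Re}H^0(t_0)+\theta(\mu_*-\mu).
$$
The field $E[F_{\rm in}]$ does not depend on $\theta$. We take $\theta$ to be $\frac23$ of the spatial mean of $E[F_{\rm in}]^2$, so that $0\le\theta\lesssim a^2$.

The mean kinetic energy of $F_{\rm in}$ is $\frac32-\frac34\theta$, and its mean electric energy is $\frac34\theta$. Thus $F_{\rm in}$ has the mass, momentum and total energy of $\mu$. Also $F_{\rm in}\ge(1-2a-\delta-\theta)\mu>0$.

**Lemma 6.** *There is a background $F^b$ with $F^b(t_0)=F^0(t_0)+\theta(\mu_*-\mu)$ such that, in the plain frame and for every $N$,*
$$
\int_I\|D_tF^b-B(F^b,F^b)\|_N\,dt\lesssim\delta^2 .
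$$

*Proof.* In the plain frame, $\lambda\le2t$ and $\|E[F]\|_N\lesssim t^{-M}\|F\|_{N+M}$. For large $M$ we have $t_0^{2-M}\le\varepsilon$, and (2.12) gives
$$
\int_I\|B(F,G)\|_N\,dt\lesssim\varepsilon\,\sup_I\|F\|_{N+M}\,\sup_I\|G\|_{N+2}.\tag{5.1}
$$
Let $J=2s+2$ and $G^0=-2\mu\cos4(x-tv_1)$. For $1\le j\le J$, solve
$$
D_tG_j=B(\mu,G_j)+B(G_j,\mu)+\sum_{l=1}^{j-1}B(G_l,G_{j-l}),
$$
with $G_1(t_0)=G^0(t_0)$, $G_2(t_0)=\theta a^{-2}(\mu_*-\mu)$, and $G_j(t_0)=0$ for $j\ge3$.

For $F^b=\mu$ and $h=1$, the prefactor in Proposition 5 equals $1$. With (5.1), induction on $j$ gives $\sup_I\|G_j\|_N\lesssim1$ for every $N$.

Since $D_tG^0=0$, the difference $G_1-G^0$ solves the same linearised equation, with zero datum and source $B(\mu,G^0)+B(G^0,\mu)$. Hence $\sup_I\|G_1-G^0\|_N\lesssim\varepsilon$.

Put $F^b=\mu+\sum_{j=1}^Ja^jG_j$. It is real, and it satisfies (4.1) because $a\le\varepsilon$. Its residual is
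$$
D_tF^b-B(F^b,F^b)=-\sum_{j,l\le J,\ j+l>J}a^{j+l}B(G_j,G_l).
$$
Now use (5.1) and $a^{J+1}=\nu^{(2s+3)/3+o(1)}\le\delta^2$. ∎

## 6. The echo chain

Fix this background. Let $H$ be the complex solution of (4.2) with $S=0$ and $H(t_0)=H^0(t_0)$.

**Proposition 7.** *There is a time $t_*=(\frac12+o(1))T$ at which $|\rho_{m_1}[\operatorname{Re}H](t_*)|\ge\nu^{-2A}$.*

*Proof.* Multiply $u_k$ and $u_k^\flat$ by the constant $im_0^2/\sqrt{2\pi}$, keeping their names. Equation (4.8) is unchanged. Put $u_j=0$ for $j\notin\Lambda$.

**Step 1: the forcing and localisation.** Use the frame $(m_0,\eta,1)$. It has $\lambda\lesssim LT$, so it is admissible, and $\|H^0\|_N\lesssim1$ for every $N$. We have $\rho_k[H^0]=\mathbf 1_{k=m_0}e^{-(m_0t-\eta)^2/2}$. So (4.6) and (2.3) give
$$
\Big|u_k^\flat(t)-\mathbf 1_{k=m_0}\frac{m_0}{\sqrt{2\pi}}e^{-(m_0t-\eta)^2/2}\Big|\lesssim\varepsilon L^2\,\frac{m_0^2}{|k|}\,\langle k-m_0,kt-\eta\rangle^{-4}.\tag{6.1}
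$$
The Gaussian is centred at $T/4$, and its integral over $I$ is $1-o(1)$. The right side of (6.1), integrated over $I$ and summed over $k\ge m_1$, is $O(\varepsilon L^2)=o(1)$.

Proposition 5, (4.11) and (2.3) give, for every $N$,
$$
|u_k(t)|\lesssim\nu^{-\kappa}\langle k-m_0,kt-\eta\rangle^{-N}.\tag{6.2}
$$
Call a quantity *negligible* if it is $O(\nu^M)$ for every $M$. The quantities $|K|$, $|u|$, $T$ and $\#\Lambda$ are bounded by fixed powers of $1/\nu$. So negligible terms remain negligible in all sums and integrals below.

Let $b=\nu^{-1/20}$ and
$$
\Omega=\{(j,\tau)\in\Lambda\times I:\ |j|\le b,\ |j\tau-\eta|\le b\}.
$$
By (6.2), $u_j(\tau)$ is negligible outside $\Omega$. On $\Omega$ we have $j>0$ and $\tau\ge(\eta-b)/b\ge b$. If in addition $k>j$ and $t\ge\tau$, then $y\ge4\tau\ge b$, so $K_{k,j}(t,\tau)$ is negligible by Lemma 4. Thus only the points $(j,\tau)\in\Omega$ with $j\ge k$ matter in (4.8).

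**Step 2: a scalar recursion.** From now on $k\in\Lambda$ and $k\ge m_1$. Put
$$
Z_k=\int_Iu_k\,dt,\qquad V_k=\int_I|u_k|\,dt,\qquad \alpha_k=\frac{4\sqrt{2\pi}\,a\eta}{k^2(k+4)}=\frac{m_0^3}{k^2(k+4)} .
$$
The kernel $K^0_{k,k+4}$ is nonnegative. For $(k+4,\tau)\in\Omega$,
$$
\int_\tau^TK^0_{k,k+4}(t,\tau)\,dt=\frac a{k^2}\int_{-4\tau}^{kT-(k+4)\tau}(4\tau+y)e^{-y^2/2}\,dy=\alpha_k\big(1+O(b/\eta)\big)=\alpha_k+O(k^{-2}).
$$
Here we used $(k+4)\tau=\eta+O(b)$. We also used that the lower limit is at most $-b$ and that the upper limit is at least $\eta-b\ge b$, because $kT\ge2\eta$.

The remaining kernels with $j\ge k$ satisfy
$$
\int_\tau^T|K^0_{k,k}|\,dt\le k^{-2},\qquad \int_\tau^T|K_{k,j}-K^0_{k,j}|\,dt\lesssim k^{-2}\langle k-j\rangle^{-2}.
$$
Integrate (4.8) over $I$, once after taking absolute values and once as it stands. By Fubini's theorem and (6.1),
$$
V_k\le\alpha_kV_{k+4}+\mathbf 1_{k=m_0}+e_k,\qquad |Z_k-\alpha_kZ_{k+4}-\mathbf 1_{k=m_0}|\le e_k,\tag{6.3}
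$$
where
$$
e_k=e'_k+Ck^{-2}\max_{j\ge k}V_j,\qquad e_k'\ge0,\qquad \sum_{k\ge m_1}e_k'=o(1).
$$

**Step 3: solving the recursion.** We have $\alpha_k>1$ for $k<m_0$ and $\alpha_k<1$ for $k\ge m_0$. Let $\Gamma_k$ be the product of the $\alpha_j$ over $j\in4\mathbb Z$ with $k\le j<m_0$, so that $\Gamma_k=1$ for $k\ge m_0$. Then $\Gamma_k\ge1$ is nonincreasing in $k$, and $\alpha_k\Gamma_{k+4}\le\Gamma_k$, with equality for $k<m_0$.

Let $\overline V=\max_{k\ge m_1}V_k/\Gamma_k$. Since $\sum_{k\ge m_1}k^{-2}\lesssim1/n$,
$$
\overline e:=\sum_{k\ge m_1}\frac{e_k}{\Gamma_k}\le o(1)+\frac{C\overline V}n .
$$
Divide the first inequality in (6.3) by $\Gamma_k$ and telescope. This gives $\overline V\le1+\overline e$ and $V_{m_0+4}\le\overline e$. Hence $\overline V\le2$, $\overline e=o(1)$ and $Z_{m_0+4}=o(1)$. Telescoping the second inequality from $m_0$ down to $m_1$ now gives
$$
Z_{m_1}=(1+o(1))\,\Gamma_{m_1}.
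$$
By the inequality of arithmetic and geometric means, and since $(4/3)^3>2$,
$$
\Gamma_{m_1}\ge\prod_{l=n+1}^{2n}\Big(\frac{2n}l\Big)^3\ge\Big(\frac{4n}{3n+1}\Big)^{3n}\ge2^n\ge\nu^{-2A-1}.
$$

Up to a negligible error, $Z_{m_1}$ is the integral of $u_{m_1}$ over the interval $|m_1t-\eta|\le b$. This interval has centre $T/2$ and length $2b/m_1$. So at some point $t_*$ of it,
$$
|\rho_{m_1}[H](t_*)|=\frac{\sqrt{2\pi}\,m_1}{m_0^2}|u_{m_1}(t_*)|\gtrsim b^{-1}\nu^{-2A-1}.
$$
Finally, $2\rho_{m_1}[\operatorname{Re}H]=\rho_{m_1}[H]+\overline{\rho_{-m_1}[H]}$, and the last term is negligible by (6.2). ∎

## 7. The exact solution

In this section we use the centred frame $(0,0,1/\eta)$. It is admissible, with $\lambda\le2\eta$ and $d_k\sim\langle k\rangle$. By (2.12),
$$
\|B(F,G)\|_N\lesssim\eta\|F\|_N\|G\|_{N+2},\qquad\text{and}\qquad \eta T\le\nu^{-1}.\tag{7.1}
$$
Write $H'=\operatorname{Re}H$. In this frame $\|H^0\|_N\lesssim L^N$. So Proposition 5 and (4.11) give
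$$
\sup_I\|H'\|_N\lesssim\nu^{-\kappa}\quad\text{for every }N.
$$
The reason for choosing this frame is that $\kappa$ does not depend on $N$.

Put $F^{\rm app}=F^b+\delta H'$, so that $F^{\rm app}(t_0)=F_{\rm in}$. Since $H'$ solves (4.2) with $S=0$, the residual is
$$
S^{\rm app}:=B(F^{\rm app},F^{\rm app})-D_tF^{\rm app}=B(F^b,F^b)-D_tF^b+\delta^2B(H',H').
$$
By Lemma 6 and (7.1),
$$
\int_I\|S^{\rm app}\|_N\,dt\lesssim\delta^2\nu^{-2\kappa-1}.\tag{7.2}
$$

**Lemma 8.** *Let $G\in\mathcal S$ be real, with $\|G\|_{s+8,*}\le\delta$ on $I$, and let $S\in\mathcal S$. The problem*
$$
D_tR=B(F^{\rm app}+G,R)+B(R,F^{\rm app})+S,\qquad R(t_0)=0,\tag{7.3}
$$
*has a unique solution in $\mathcal S$. For $N\in\{s+6,s+8\}$,*
$$
\|R\|_{N,*}\lesssim\nu^{-\kappa-2}\int_I\|S\|_N\,dt .
$$

*Proof.* Let $P=\delta H'+G$. By (2.2) and $\nu T\eta^2\lesssim\varepsilon L^2$, we have $\|P\|_{s+8,*}\lesssim\delta\nu^{-\kappa}\le\nu^4$. So $F=F^b+P$ satisfies the hypotheses of Lemma 3 with $C_0\lesssim1$. In particular, (7.3) is uniquely solvable.

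By (4.5) and (7.1), the operator $\mathcal K=\mathcal K^b+\delta B(\cdot,H')$ has norm $O(1/T)$. Apply Lemma 3 with this operator and with the source $S-E_\le[R]\partial_{v_1}F^b$. We have $\|E_\le[R]\|_N\lesssim k_*^4\|R\|_{N-4}$ and $T(1+aT)k_*^4\le\nu^{-2}$. Hence
$$
\|R\|_{N,*}\lesssim\int_I\|S\|_N\,dt+\nu^{-2}\sup_I\|R\|_{N-4}.
$$

On the other hand, $R$ solves (4.2) with source $S+B(P,R)+\delta B(R,H')$. Proposition 5 at order $N-4$ and (7.1) give
$$
\sup_I\|R\|_{N-4}\lesssim\nu^{-\kappa}\int_I\|S\|_N\,dt+\delta\nu^{-2\kappa-1}\sup_I\|R\|_N .
$$
Combine the two bounds. The last term is absorbed, because $\delta\nu^{-2\kappa-3}\to0$ by (4.11). ∎

Let $R_0=0$, and let $R_{j+1}$ solve (7.3) with $G=R_j$ and $S=S^{\rm app}$. These functions are real. By induction, Lemma 8, (7.2) and (4.11) give
$$
\|R_{j+1}\|_{s+8,*}\le C\delta^2\nu^{-3\kappa-3}\le\delta .
$$
For $j\ge1$, the difference $R_{j+1}-R_j$ solves (7.3) with $G=R_j$ and $S=B(R_j-R_{j-1},R_j)$. Hence
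$$
\sup_I\|R_{j+1}-R_j\|_{s+6}\le C\delta\nu^{-\kappa-3}\sup_I\|R_j-R_{j-1}\|_{s+6}\le\tfrac12\sup_I\|R_j-R_{j-1}\|_{s+6}.
$$
So $R_j$ converges in this norm to some $R$. By (7.1) we may pass to the limit in the equation. We obtain a solution of $D_tF=B(F,F)$ on $I$ with $F(t_0)=F_{\rm in}$, namely
$$
F=F^b+\delta H'+R,\qquad \sup_I\|R\|_{s+6}\le\delta.\tag{7.4}
$$

## 8. Proof of Theorem 1

The solution in Theorem 1 is $t\mapsto F(t_0+t)$, with $k_\nu=m_1\sim L$ and $t_\nu=t_*-t_0\sim T$.

**Regularity.** Let $\mathcal H^N$ be the Sobolev space in $(z,v)$ with norm $\sum_{|\alpha|\le N}\|e^{3|v|^2/10}\partial^\alpha\cdot\|_{L^2}$. The functions $F^{\rm app}$ and $R_j$ lie in $\mathcal S$, and so do their $D_t$ derivatives. Their profiles are therefore Lipschitz in time with values in every $\mathcal H^N$.

By uniform convergence, the profile $\Pi(t,z,v)=F(t,z+tv_1,v)$ lies in $C(I;\mathcal H^{s+6})$. By the equation, it lies in $C^1(I;\mathcal H^{s+4})$. So $F$ is a classical solution with Gaussian decay in $v$. Moreover,
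$$
\sqrt\mu\,g(t,z,v)=\Pi(t_0+t,\ z-t_0v_1,\ v)-\mu(v).
$$
The fixed shear is bounded on $\mathcal H^s$. Multiplication by $\mu^{-1/2}$ maps $\mathcal H^s$ into $\mathscr H^s_\ell$, because $\frac3{10}>\frac14$. This proves assertion 2.

**Positivity and conservation.** By (2.7), $\Phi*F\ge\sigma/2$. By (2.6),
$$
D_tF+E[F]\,\partial_{v_1}F-\nu(\Phi*F):\nabla_v^2F=8\pi\nu F^2\ge0 .
$$
If $F$ took a negative value, then $e^{-t}F$ would attain a negative minimum at a time $t>t_0$. At that point the left side would be at most $F<0$, a contradiction. So $F\ge0$.

Classical solutions with Gaussian decay conserve mass, momentum and total energy. By §5, these are those of $\mu$.

**Size of the datum.** We have
$$
f(0)=-2a\sqrt\mu\cos4(x-t_0v_1)+\delta\sqrt\mu\cos\big(m_0x+(\eta-m_0t_0)v_1\big)+\theta\,\frac{\mu_*-\mu}{\sqrt\mu}.
$$
Since $q<\frac14$ and $t_0\to\infty$, the first term has $H^s_{q,\ell}$ norm comparable to $at_0^s$. The other two have norm $O(\delta\eta^s+a^2)=O(a)$. Therefore
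$$
\|f(0)\|_{H^s_{q,\ell}}\sim at_0^s\sim T^{-1}L^2\,L^{p-r-2}=\nu^{1/3}L^p .
$$
This proves assertion 1.

**Inflation.** By (7.4), $|\rho_{m_1}[R]|\lesssim\delta$. By (2.3) in the plain frame,
$$
|\rho_{m_1}[F^b-\mu](t_*)|\lesssim a(m_1t_*)^{-s}\lesssim\delta .
$$
Proposition 7 therefore gives $|\rho_{m_1}[F-\mu](t_*)|\ge\frac12\delta\nu^{-2A}$. Since $k_\nu t_\nu\sim\eta$,
$$
\langle k_\nu,k_\nu t_\nu\rangle^{s-A}\,|\rho_{m_1}[F-\mu](t_*)|\gtrsim a\eta^{-A}\nu^{-2A}=\nu^{(A+1)/3-2A+o(1)}.\tag{8.1}
$$
The exponent $(A+1)/3-2A$ is strictly less than $-A$.

Finally,
$$
\rho_{m_1}[F-\mu](t_*)=\frac1{2\pi}\iint e^{-ik_\nu(z+t_\nu v_1)}\sqrt\mu\,g(t_\nu,z,v)\,dz\,dv .
$$
Integrate by parts in $z$ and $v_1$, and use $\langle v\rangle^{-\ell}\in L^2(\mathbb R^3)$. This bounds the left side of (8.1) by
$$
C\|\sqrt\mu\,g(t_\nu)\|_{\mathscr H^{s-A}_\ell}\le C'\|g(t_\nu)\|_{\mathscr H^{s-A}_\ell}.
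$$
Assertion 3 follows for small $\nu$. This proves Theorem 1, and with it Theorem A. ∎
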